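\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{remark}[defi]{Remark}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}

\title[Vanishing reflection for the entropic rearranged SHE]{Vanishing Reflection and Optimal Regularity for the Entropic Rearranged Stochastic Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
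Delarue and Likibi Pellat constructed a diffusion on the Wasserstein space of the line by adding an entropic drift to the rearranged stochastic heat equation. Their solution is a quantile function kept monotone by a reflection, and its law has a square integrable density at almost every time. We prove that the reflection is identically zero. Moreover, for a noise with Fourier coefficients $k^{-\lambda}$, $\lambda>1/2$, and for any initial condition, the density exists at all positive times simultaneously, is positive and H\"older continuous on its support, and equals $2\sqrt2$ at both ends of it. The critical regularity exponent is $\lambda-1/2$. For $0\le\lambda\le 1/2$, and in particular for white noise, there is no solution, with or without the entropic drift.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From a reflected equation to an equation without reflection}
The rearranged stochastic heat equation of Delarue and Hammersley \cite{DH} is a stochastic heat equation on the torus $\mathbb S=\R/\mathbb Z$, reflected so as to remain in the cone of symmetric quantile functions. To model an idiosyncratic Brownian noise, Delarue and Likibi Pellat \cite{DLP} added to it the entropic drift $-\frac12D_{\mathbf x}(1/D_{\mathbf x}X)$. We use the variable $x=2|\mathbf x|\in I:=(0,1)$, so that the state space is the cone $\cU$ of non-decreasing elements of $L^2(I)$. With $D=\partial_x$, their equation becomes
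\begin{equation}\label{eq:refl}
\ud X_t=D\bigl[\beta(DX_t)\bigr]\ud t+\ud\eta_t+\ud W_t,\qquad \beta(u):=4u-\frac1{2u}.
\end{equation}
Here $\eta$ is a distribution-valued reflection process, and
\begin{equation}\label{eq:noise}
W_t=\sum_{k\ge0}\lambda_ke_kB^k_t,\qquad \lambda_0=1,\quad e_0=1,\qquad \lambda_k=k^{-\lambda},\quad e_k(x)=\sqrt2\cos(k\pi x)\quad(k\ge1),
\end{equation}
for independent Brownian motions $B^k$. The equation of \cite{DH} corresponds to $\beta(u)=4u$. We write $u_t=DX_t$, and $\mu_t$ for the law of $X_t$ under the Lebesgue measure.

The main theorem of \cite{DLP}, recalled as Theorem \ref{thm:DLP} below, gives a unique pair $(X,\eta)$ solving \eqref{eq:refl} when $\lambda>1/2$ and $X_0$ has moments of all orders. It provides $u\in L^2$ and $1/u\in L^1$ in time and space. This is too little to test the equation against its own solution, so two conditions on mollifications of $X$ are included in the notion of solution.

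Our main result, Theorem \ref{thm:main}, strengthens that theorem as follows, for every $\lambda>1/2$.
\begin{enumerate}
\item \emph{The reflection vanishes}: $\eta\equiv0$. The equation
\begin{equation}\label{eq:free}
\ud X_t=D\bigl[\beta(DX_t)\bigr]\ud t+\ud W_t,\qquad \beta(DX_t)=0\ \text{ at }x\in\{0,1\},
\end{equation}
is well posed in the usual variational sense. No condition on mollifications and no moment of $X_0$ is needed.
\item \emph{The solution never touches the constraint.} Almost surely, $u$ is positive at every point of $(0,\infty)\times[0,1]$. It is locally H\"older continuous there, for the parabolic distance, with any exponent less than $\min(\lambda-\frac12,1)$.
\item \emph{The regularity is exactly known.} On any compact box of $(0,\infty)\times I$, the functions $u_t$ are bounded in $\cC^\alpha$ if and only if $\alpha<\lambda-\frac12$.
\end{enumerate}

The difficulty is that the entropic repulsion is critical with respect to the noise. If part of the mass of $\mu_t$ concentrates near a point, its variance behaves like a squared Bessel process. Whether an atom forms at some exceptional time therefore depends on constants, and not only on exponents. We show in Lemma \ref{lem:dim} that, for the noise \eqref{eq:noise}, the Bessel dimension of every possible cluster is larger than $2$. A Lyapunov functional that integrates over all scales then excludes atoms at all times. Once atoms are excluded, the distribution function of $\mu_t$ solves a linear SPDE with continuous coefficients, and regularity can be bootstrapped.

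\subsection{Regularity of the density, and range of admissible noises}
It is shown in \cite[Theorem 7.1]{DLP} that, for almost every $(t,\omega)$, the measure $\mu_t$ has a compactly supported density $p_t\in L^2(\R)$. The authors leave open whether $p_t$ has any continuity property. Corollary \ref{cor:density} answers this question. Almost surely, for all $t>0$, the density is H\"older continuous on its support and is bounded there from above and below. At both ends of the support it jumps from $2\sqrt2$ to $0$.

Delarue and Hammersley \cite[Section 1.2]{DH} ask whether their construction can be carried out with a cylindrical white noise. Theorem \ref{thm:non} gives a negative answer for the reflected equation. When $0\le\lambda\le\frac12$, no monotone forcing can keep the stochastic heat equation in $\cU$ on any time interval. The range $\lambda>\frac12$ is therefore optimal both for \eqref{eq:refl} and for the equation of \cite{DH}.

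\subsection{Connection with the existing literature}
We refer to \cite{DH,DLP} for the relation between \eqref{eq:refl}, the Wasserstein diffusion of \cite{vRS} and the Dean--Kawasaki equation. Without the entropic drift, atoms are known to be absent at almost every time \cite{DO}. It\^o formulas in which the reflection does not appear were obtained in \cite{DH2} and \cite[Proposition 7.2]{DLP}. Proposition \ref{prop:ito} is a version of the latter, which we prove directly. The resulting equation for the distribution function is related to those of rank-based models with common noise \cite{KS,SY}.

For finitely many particles with logarithmic repulsion, the vanishing of the reflection is due to C\'epa and L\'epingle \cite{CL}. Our pathwise construction follows the pattern of the Skorokhod problem in \cite{Cepa}. Comparing the variance of a cluster with a squared Bessel process is also a familiar device for particle systems; see \cite{FJ}. In infinite dimension, a singular drift need not remove the reflection; see \cite{Gou}.

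For SPDEs in divergence form, the theory of \cite{MS} requires a nonlinearity that is defined everywhere. Otto and Weber \cite{OW} prove H\"older bounds on the gradient when the nonlinearity is uniformly elliptic. Neither assumption holds for $\beta$. As in \cite{OW}, we subtract the solution of the linear equation. We also use Krylov's $L^q$ theory \cite{Kry}, and Kruzhkov's doubling of variables in the form given in \cite{AC}. The results of \cite{DLP} are used only to identify our solution with theirs.

\subsection{Organization}
Section \ref{se:2} contains the notions of solution and the linear estimates. In Section \ref{se:3} we construct a process path by path, allowing for a reflection, and in Section \ref{se:4} we show that this reflection is zero. Section \ref{se:5} excludes atoms and proves that $1/u$ is locally integrable to every power. H\"older regularity and the main theorem are in Section \ref{se:6}. Section \ref{se:7} treats $\lambda\le1/2$.

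\section{Preliminaries}\label{se:2}

Except in Section \ref{se:7}, we assume that $\lambda>1/2$.

\subsection{Notations}\label{sub:not}

\paragraph{\it Spaces of functions.}
We set $Q_T=[0,T]\times\bar I$ and, for $0<\tau<T$, $Q_{\tau,T}=[\tau,T]\times\bar I$. The norm of $L^q(I)$ is $\|\cdot\|_q$ and the inner product of $L^2(I)$ is $\langle\cdot,\cdot\rangle$. If $\alpha=j+\gamma$ with $j\in\mathbb N$ and $\gamma\in(0,1]$, then $\cC^\alpha$ means $\cC^{j,\gamma}$. For $\gamma\in(0,1)$, $\cC^{\gamma/2,\gamma}$ is the parabolic H\"older space. For a function $g$ on $I$ we write
\[
\delta g(x,x'):=g(x)-g(x').
\]
A continuous function $g$ on $Q_T$ that vanishes on the parabolic boundary is a uniform limit of smooth functions vanishing near that boundary: it suffices to mollify $\sgn(g)(|g|-\eps)_+$. This procedure preserves H\"older bounds of order less than $1$. It applies equally to functions of $x$ alone that vanish at $0$ and $1$.

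The map $\beta$ is a smooth bijection from $(0,\infty)$ onto $\R$, with $\beta'\ge4$. Its zero is $u_*:=1/\sqrt8$.

\paragraph{\it Quantile functions.}
Let $X\in\cU\cap H^1(I)$ with $u=DX>0$ almost everywhere, and let $F$ be the distribution function of its law. The change of variables $y=X(x)$ shows that this law has density $p=1/(u\circ F)$ on $[X(0),X(1)]$, and that
\begin{equation}\label{eq:cv}
\int_{X(0)}^{X(1)}p^r\,\ud y=\int_Iu^{1-r}\,\ud x,\qquad r\in\R.
\end{equation}

\paragraph{\it Semigroups and noise.}
Let $P_t$ and $S_t$ be the semigroups generated by $D^2$ on $I$ with Neumann and Dirichlet conditions respectively. Both preserve positivity, and $DP_t=S_tD$ on $H^1(I)$. The $B^k$ are Brownian motions for a filtration $(\mathfrak F_t)_{t\ge0}$ satisfying the usual conditions. We set $\sigma_k=\lambda_ke_k$, so that $\sigma=(\sigma_k)_{k\ge0}$ is a continuous map from $\bar I$ to $\ell^2$. The stochastic convolution and its derivative are
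\begin{equation}\label{eq:Z}
Z_t=\sum_{k\ge0}\sigma_k\int_0^te^{-4\pi^2k^2(t-s)}\ud B^k_s,\qquad z=DZ.
\end{equation}

\subsection{Two notions of solution}
The next two statements are Definition 6.1 and the first part of Theorem 6.5 of \cite{DLP}, written in our variable.

\begin{defi}\label{def:refl}
Let $H^2_N=\{\phi\in H^2(I):D\phi(0)=D\phi(1)=0\}$. A continuous adapted pair $(X,\eta)$ with values in $\cU\times(H^2_N)'$ solves \eqref{eq:refl} if, for every $t>0$:
\begin{enumerate}
\item[(i)] $\E\int_0^t\int_I(u^2+1/u)\,\ud x\,\ud s<\infty$;
\item[(ii)] $\eta_0=0$, and $\langle\eta,\phi\rangle$ is non-decreasing for $\phi\in H^2_N\cap\cU$;
\item[(iii)] $\langle X_t-X_0-W_t-\eta_t,\phi\rangle=-\int_0^t\langle\beta(u_s),D\phi\rangle\ud s$ for $\phi\in H^2_N$;
\item[(iv)] as $\eps\searrow0$, $\E\int_0^tP_\eps X_s\cdot\ud\eta_s\to0$ and $\E\bigl|\int_0^t\int_I(S_\eps u)/u\,\ud x\,\ud s-t\bigr|\to0$.
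\end{enumerate}
The integral against $\eta$ is a limit of Riemann sums.
\end{defi}

\begin{thm}[Delarue--Likibi Pellat]\label{thm:DLP}
If $X_0$ is $\mathfrak F_0$-measurable and $\E\|X_0\|_2^r<\infty$ for all $r\ge1$, then \eqref{eq:refl} has a unique solution starting from $X_0$.
\end{thm}

For the equation without reflection we use the standard variational notion.

\begin{defi}\label{def:free}
A continuous adapted process $X$ with values in $\cU$ solves \eqref{eq:free} if, almost surely, $u$ and $1/u$ belong to $L^2(Q_{\tau,T})$ for all $0<\tau<T$, and
\begin{equation}\label{eq:weak}
\langle X_t-X_s,\phi\rangle=-\int_s^t\langle\beta(u_r),D\phi\rangle\ud r+\langle W_t-W_s,\phi\rangle,\qquad 0<s<t,\quad\phi\in H^1(I).
\end{equation}
\end{defi}

\subsection{Linear estimates}

\begin{lemm}\label{lem:z}
Let $j\in\mathbb N$ and $\gamma\in(0,1)$ satisfy $j+\gamma<\lambda-\frac12$. Then the norm of $D^jz$ in $\cC^{\gamma/2,\gamma}(Q_T)$ has moments of all orders. Moreover, $z$ vanishes on the parabolic boundary of $Q_T$.
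\end{lemm}

\begin{proof}
Choose $\gamma_1\in(\gamma,1)$ with $j+\gamma_1<\lambda-\frac12$, and set $d^2=|t-t'|+|x-x'|^2$. Then
\[
\E|D^jz_t(x)-D^jz_{t'}(x')|^2\le C\sum_{k\ge1}k^{2j-2\lambda}\min(1,k^2d^2)\le Cd^{2\gamma_1}.
\]
The field is Gaussian, so Kolmogorov's criterion applies. Finally, $z$ is a sine series and $z_0=0$.
\end{proof}

Let $(\cR h)_t=\int_0^tD^2S_{4(t-s)}h_s\,\ud s$. We use the classical maximal regularity bounds
\begin{equation}\label{eq:maxreg}
\|\cR h\|_{L^q(Q_T)}\le C\|h\|_{L^q(Q_T)},\qquad \sup_{t\le T}\|(\cR h)_t\|_{\cC^\gamma}\le C\sup_{t\le T}\|h_t\|_{\cC^\gamma},
\end{equation}
for $1<q<\infty$ and $0<\gamma<1$. In the second one, $h$ vanishes at $x\in\{0,1\}$. See \cite[Chapter IV]{LSU} and \cite[Chapters 4--5]{Lun}. The corresponding operator $\cR_0=D^2(\partial_t-4D^2)^{-1}$ on $\R^2$ is of weak type $(1,1)$ \cite{FR}.

We also need the following special case of \cite[Theorems 2.2 and 2.5]{Kry}.

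\begin{thm}[Krylov]\label{thm:Kry}
Let $q\ge2$ and let $\varsigma$ be a bounded stopping time. Denote by $\mathbb L^r$ the space of predictable fields $f$ with $\E\int_0^\varsigma\int_\R|f|^r\ud y\,\ud t<\infty$. Let $a_t(y)\in\R$ and $b_t(y)\in\ell^2$ be predictable and bounded, with a deterministic modulus of continuity in $y$ independent of $t$, and with $2a-|b|^2\ge1$. Let $f^0$, $f^1$ and $h=(h^k)_k$ belong to $\mathbb L^2\cap\mathbb L^q$. Suppose that $V,DV\in\mathbb L^2$ and that, in the sense of distributions on $\R$,
\[
\ud V=\bigl[D(aDV+f^1)+f^0\bigr]\ud t+\sum_k(b^kDV+h^k)\ud B^k_t\quad\text{on }[0,\varsigma],\qquad V_0=0.
\]
Then $V,DV\in\mathbb L^q$.
\end{thm}

\section{Pathwise construction}\label{se:3}

Formally, $X$ solves \eqref{eq:free} if and only if $Y=X-Z$ solves
\begin{equation}\label{eq:Y}
\partial_tY=DJ,\qquad J:=\beta(u)-4z=4DY-\frac1{2u},\qquad u=DY+z,\qquad J=0\ \text{ at }x\in\{0,1\}.
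\end{equation}
We first study this problem for a deterministic function $z$.

\subsection{Smooth data}

\begin{lemm}\label{lem:smooth}
Let $\bar z$ be smooth on $Q_T$ and vanish near $x\in\{0,1\}$. Let $\bar J_0$ be smooth on $\bar I$ and equal to a constant $c$ near $0$ and $1$. Then there is a smooth function $\bar u>0$ on $Q_T$ such that $\bar J:=\beta(\bar u)-4\bar z$ starts from $\bar J_0$, equals $c$ at $x\in\{0,1\}$, and satisfies
\[
\partial_t(\bar u-\bar z)=D^2\bar J.
\]
If $\bar z$ does not depend on time, then $\partial_t\bar J=\beta'(\bar u)D^2\bar J$ and $|\bar J|\le\|\bar J_0\|_\infty$.
\end{lemm}

\begin{proof}
With $a=\beta'\circ\beta^{-1}\ge4$, the equation reads
\[
\partial_t\bar J=a(\bar J+4\bar z)\,(D^2\bar J+\partial_t\bar z)-4\partial_t\bar z .
\]
Modify $a$ so that it is constant outside a large interval, keeping it smooth and at least $4$. The problem is then uniformly parabolic, and the compatibility conditions hold to all orders. It has a smooth solution by \cite[Chapter V, \S6]{LSU}. Let $L=\|\partial_t\bar z\|_\infty$. The maximum principle gives
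\[
|\bar J_t(x)|\le\|\bar J_0\|_\infty+L\bigl(x(1-x)+4t\bigr).
\]
This bound does not depend on the modification of $a$, which can therefore be removed.
\end{proof}

When $c=0$, take any primitive $\bar Y_0$ of $\bar u_0-\bar z_0$. Then $\bar Y_t=\bar Y_0+\int_0^tD\bar J_s\,\ud s$ is a smooth solution of \eqref{eq:Y} with $\bar z$ in place of $z$.

\subsection{Passage to the limit}
Let $X_0\in\cU$, and let $z$ be continuous on $Q_T$ and zero on its parabolic boundary. Choose smooth functions $z^n\to z$ as in Subsection \ref{sub:not}. Choose smooth functions $X^n_0\to X_0$ in $L^2(I)$ such that $DX_0^n$ is positive and equals $u_*$ near $0$ and $1$. Let $(Y^n,u^n,J^n)$ be the corresponding smooth solutions of \eqref{eq:Y}, with $Y^n_0=X_0^n$.

\begin{prop}\label{prop:limit}
The sequence $Y^n$ converges in $\cC([0,T],L^2(I))\cap L^2([0,T],H^1(I))$. Its limit $Y$ does not depend on the approximations, and depends continuously on $(X_0,z)$. The function $u:=DY+z$ is positive almost everywhere.

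Moreover, there is a non-negative measure $m$ on $[0,T]\times I$, charging no time slice, with the following properties. Set $\nu:=\frac{1}{2u}\ud t\,\ud x+m$ and $\Xi:=C_T(1+\|X_0\|_2+\|z\|_\infty)$, for a suitable constant $C_T$.
\begin{enumerate}
\item[1.] $\sup_t\|Y_t\|_2+\|DY\|_{L^2(Q_T)}+\nu([0,T]\times I)\le\Xi$.
\item[2.] For $t\le T$ and $\phi\in C^1(\bar I)$ with $D\phi(0)=D\phi(1)=0$,
\[
\langle Y_t-X_0,\phi\rangle=-4\int_0^t\langle DY_s,D\phi\rangle\ud s+\int_{[0,t]\times I}D\phi\,\ud\nu .
\]
\item[3.] $\int S_\eps u\,\ud\nu\le\Xi^2$ for all $\eps>0$. As $\eps\searrow0$, $\int S_\eps u\,\ud m\to0$ and $(S_\eps u)/u\to1$ in $L^1(Q_T)$.
\end{enumerate}
Here $S_\eps u$ denotes the continuous non-negative function $DP_\eps Y+S_\eps z$.
\end{prop}

\begin{proof}
\textit{First Step.} Let $\nu^n=1/(2u^n)$. We test \eqref{eq:Y} against $x$ and against $Y^n$, and use $\nu^nu^n=\frac12$:
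\begin{gather}
\int_{Q_T}\nu^n=\langle Y^n_T-X_0^n,x\rangle+4\int_{Q_T}DY^n,\notag\\
\frac12\|Y^n_t\|_2^2-\frac12\|X^n_0\|_2^2+4\int_{Q_t}|DY^n|^2=\frac t2-\int_{Q_t}z^n\nu^n.\label{eq:energy}
\end{gather}
By Young's inequality, these identities give the bound of item 1 for $(Y^n,\nu^n)$, with data $(X^n_0,z^n)$. Since $(\nu^n-\nu^l)(u^n-u^l)\le0$, we also have
\[
\frac12\|Y^n_t-Y^l_t\|_2^2+4\int_{Q_t}|DY^n-DY^l|^2\le\frac12\|X^n_0-X^l_0\|_2^2+\|z^n-z^l\|_\infty\int_{Q_T}(\nu^n+\nu^l).
\]
This estimate holds for any two smooth solutions. It proves the convergence, the independence of the approximations and the continuous dependence.

\textit{Second Step.} Along a subsequence, $u^n\to u$ almost everywhere and $\nu^n$ converges weakly to a measure on $Q_T$. Let $\nu$ be the restriction of this measure to $[0,T]\times I$. Fatou's lemma gives $\nu\ge\frac1{2u}\ud t\,\ud x$, and item 1 follows.

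For $\phi$ as in item 2, the equation shows that $t\mapsto\int_{Q_t}D\phi\,\nu^n$ converges uniformly to a continuous function vanishing at $0$. The choice $D\phi(x)=\sin(\pi x)$ shows that $\nu$ charges no time slice. Item 2 follows.

\textit{Third Step.} We apply item 2 with $\phi=e_k$, then the chain rule to $e^{-\pi^2k^2\eps}\langle Y_t,e_k\rangle^2$, and sum over $k$:
\[
\frac12\|P_{\eps/2}Y_T\|_2^2-\frac12\|P_{\eps/2}X_0\|_2^2+4\int_{Q_T}|DP_{\eps/2}Y|^2=\int(S_\eps u-S_\eps z)\,\ud\nu .
\]
This gives the bound in item 3. Since $S_\eps z\to z$ uniformly, a comparison with the limit of \eqref{eq:energy} also gives
\[
\lim_{\eps\searrow0}\Bigl[\frac12\int_{Q_T}\frac{S_\eps u}{u}+\int S_\eps u\,\ud m\Bigr]=\frac T2 .
\]
The function $(S_\eps u)/u$ is non-negative and tends to $1$ in measure. The lemmas of Fatou and Scheff\'e complete the proof.
\end{proof}

\subsection{Integrability of the slope}

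\begin{prop}\label{prop:upper}
If $z$ is H\"older continuous, then $u\in L^q(Q_{\tau,T})$ for all $q<\infty$ and $\tau>0$.
\end{prop}

\begin{proof}
We may assume that $\|z^n_t\|_{\cC^\gamma}\le K$ for all $n$ and $t$, with $\gamma\in(0,1)$. The constants below do not depend on $n$.

\textit{First Step.} Let $M\ge2(K+1)$, and let $\bar u$ be given by Lemma \ref{lem:smooth} with $\bar z=z^n$ and $\bar J_0\equiv\beta(M)$. The function $v=\bar u-M-z^n$ vanishes on the parabolic boundary, and
\[
v=\cR\Bigl(\frac1{2M}-\frac1{2\bar u}\Bigr).
\]
As long as $\sup_{s\le t}\|v_s\|_{\cC^\gamma}\le1$, we have $\bar u\ge M/2$, and \eqref{eq:maxreg} gives $\|v_t\|_{\cC^\gamma}\le C(K+1)/M^2$. Fix $M$ so large that this is at most $\frac12$. By continuity in time, $\|v_t\|_{\cC^\gamma}\le1$ on $[0,T]$. Hence $1\le\bar u\le2M$.

\textit{Second Step.} Let $U=u^n-\bar u$ and $H=\beta(u^n)-\beta(\bar u)$. These functions have the same sign, are negative near $x\in\{0,1\}$, and satisfy $\partial_tU=D^2H$. By Kato's inequality,
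\[
\partial_tU_+\le D^2H_+=4D^2U_++D^2h,\qquad h:=\Bigl(\frac1{2\bar u}-\frac1{2u^n}\Bigr)_+\in[0,1].
\]
Since $u^n$ is bounded in $L^2(Q_T)$, there is $s\le\tau/2$ with $\|U_s\|_2\le C$. Testing against $r\mapsto S_{4(t-r)}\phi$, with $\phi\ge0$, gives
\[
(U_t)_+\le S_{4(t-s)}(U_s)_++\bigl(\cR(h\mathbf 1_{[s,T]})\bigr)_t,\qquad t\ge s.
\]
For $t\ge\tau$, the first term on the right is bounded. The second one is bounded in $L^q(Q_T)$ by \eqref{eq:maxreg}. As $0<u^n\le2M+U_+$, we conclude by Fatou's lemma.
\end{proof}

From now on, $z$ is given by \eqref{eq:Z} and $X_0$ is an $\mathfrak F_0$-measurable random element of $\cU$. We apply Proposition \ref{prop:limit} to each path and set $X:=Y+Z$. The constructions for different horizons are consistent, and $Y$ determines $\nu$. Hence $X$ and $\nu$ are defined for all times and are adapted. The process $X$ is continuous in $L^2(I)$ and $DX=u>0$ almost everywhere, so $X_t\in\cU$ for all $t$. For $\phi$ as in item 2,
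\begin{equation}\label{eq:Xm}
\langle X_t-X_0-W_t,\phi\rangle=-\int_0^t\langle\beta(u_s),D\phi\rangle\ud s+\int_{[0,t]\times I}D\phi\,\ud m .
\end{equation}

\section{Vanishing of the reflection}\label{se:4}

The measure $m$ is the reflection. We compute the evolution of $\iint|\delta X_t|$ in two ways, and $m$ appears in only one of them.

\subsection{It\^o's formula}

\begin{prop}\label{prop:ito}
Let $f\in C^2(\R^2)$ have bounded second derivatives. With $f$ and its derivatives evaluated at $(X_t(x_1),X_t(x_2))$, and with integrals taken over $(x_1,x_2)\in I^2$,
\begin{align*}
\ud\iint f&=\iint\Bigl[\sum_{i}\partial_{ii}f\,\Bigl(\frac12-4u_t(x_i)^2\Bigr)+\frac12\sum_{i,j}\partial_{ij}f\;\sigma(x_i)\cdot\sigma(x_j)\Bigr]\ud t\\
&\quad+\sum_k\Bigl(\iint\sum_i\partial_if\,\sigma_k(x_i)\Bigr)\ud B^k_t .
\end{align*}
\end{prop}

\begin{proof}
Set $X^\eps=P_\eps X$ and $u^\eps=S_\eps u$. Taking the Neumann heat kernel as test function in \eqref{eq:Xm}, we see that $X^\eps(x)$ is a continuous semimartingale for each $x$. Apply It\^o's formula to $f(X^\eps(x_1),X^\eps(x_2))$ and integrate over $I^2$. The martingale and bracket terms converge in probability to those of the statement. After an integration by parts, the other terms are
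\begin{equation}\label{eq:FV}
-4\int_{Q_t}\psi^\eps(u^\eps)^2+\int_{[0,t]\times I}S_\eps(\psi^\eps u^\eps)\,\ud\nu,
\end{equation}
where
\[
\psi^\eps(x)=\int_I\bigl[\partial_{11}f(X^\eps(x),X^\eps(x'))+\partial_{22}f(X^\eps(x'),X^\eps(x))\bigr]\ud x'.
\]
The functions $\psi^\eps$ are uniformly bounded and converge in measure to the function $\psi$ defined in the same way from $X$. Also $u^\eps\to u$ in $L^2(Q_t)$. So the first term of \eqref{eq:FV} tends to $-4\int_{Q_t}\psi u^2$, and $S_\eps(\psi^\eps u^\eps)\to\psi u$ in $L^2(Q_t)$.

Finally, $|S_\eps(\psi^\eps u^\eps)|\le CS_{2\eps}u$. By item 3 of Proposition \ref{prop:limit}, the contribution of $m$ to \eqref{eq:FV} tends to $0$, and the functions $S_\eps(\psi^\eps u^\eps)/u$ are uniformly integrable. Hence the second term of \eqref{eq:FV} tends to $\frac12\int_{Q_t}\psi$.
\end{proof}

We use two special cases. First, for $f\in C^2(\R)$ with $f''$ bounded,
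\begin{equation}\label{eq:pair}
\begin{split}
\ud\iint f(\delta X_t)&=\iint f''(\delta X_t)\Bigl(1+\frac12|\delta\sigma|^2-4u_t(x)^2-4u_t(x')^2\Bigr)\ud t\\
&\quad+\sum_k\Bigl(\iint f'(\delta X_t)\,\delta\sigma_k\Bigr)\ud B^k_t .
\end{split}
\end{equation}
Second, let $F_t$ be the distribution function of $\mu_t$. By Subsection \ref{sub:not}, the density $p_t=DF_t$ exists for almost every $t$. Take $f(y_1,y_2)=\int_{y_1}^\infty\phi$ with $\phi\in C_c^\infty(\R)$, so that $\iint f=\int_\R\phi F_t$. We obtain, in the sense of distributions on $\R$,
\begin{equation}\label{eq:F}
\ud F=D\Bigl[\frac{1+|\sigma(F)|^2}2DF-g\Bigr]\ud t-\sum_k\sigma_k(F)DF\,\ud B^k_t,\qquad g_t:=\frac4{p_t}\mathbf 1_{[X_t(0),X_t(1)]}.
\end{equation}
This is the integrated form of the corrected Dean--Kawasaki equation derived in \cite[Section 7]{DLP}.

\subsection{A Tanaka-type inequality}

\begin{prop}\label{prop:m}
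Almost surely, $m=0$. Consequently, \eqref{eq:weak} holds for all $0\le s<t$ and all Lipschitz functions $\phi$ on $\bar I$.
\end{prop}

\begin{proof}
Let $\chi_\eps$ be a standard even mollifier supported in $[-\eps,\eps]$. We apply \eqref{eq:pair} on $[0,T]$ with $f_\eps=|\cdot|\star\chi_\eps$, so that $f_\eps''=2\chi_\eps$. For almost every $t$, \eqref{eq:cv} gives
\begin{align*}
\iint\chi_\eps(\delta X_t)&=\int_\R p_t\,(\chi_\eps\star p_t)\le\int_\R p_t^2=\int_I\frac1{u_t},\\
\iint\chi_\eps(\delta X_t)|\delta\sigma|^2&\le\sup_{|y-y'|\le\eps}\bigl|\sigma(F_t(y))-\sigma(F_t(y'))\bigr|^2\int_I\frac1{u_t}.
\end{align*}
The time integral of the second line tends to $0$ by dominated convergence, because $F_t$ is uniformly continuous for almost every $t$. Moreover, $(\chi_\eps\star p_t)(X_t)\to1/u_t$ almost everywhere. By Fatou's lemma,
\[
\liminf_{\eps\searrow0}\int_0^T\!\!\iint\chi_\eps(\delta X_t)\,u_t(x)^2\,\ud t\ge\int_{Q_T}u .
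\]

Set $\ell(x)=x-\frac12$. For any integrable $h$ we have $\iint\sgn(x-x')\,\delta h=4\langle h,\ell\rangle$. Hence $\iint f_\eps(\delta X_t)\to4\langle X_t,\ell\rangle$ for every $t$. Since $X_t$ is strictly increasing for almost every $t$, the stochastic integrals converge in probability to $4\langle W_T,\ell\rangle$. Passing to the limit along a subsequence and dividing by $4$, we get
\[
\langle X_T-X_0-W_T,\ell\rangle\le\int_{Q_T}\Bigl(\frac1{2u}-4u\Bigr)=-\int_{Q_T}\beta(u).
\]
On the other hand, \eqref{eq:Xm} applies to functions $\phi_j\to\ell$ with $D\phi_j\in C_c^\infty(I)$ and $0\le D\phi_j\uparrow1$. It gives
\[
\langle X_T-X_0-W_T,\ell\rangle=-\int_{Q_T}\beta(u)+m([0,T]\times I).
\]
Thus $m=0$. Since $\beta(u)\in L^1(Q_T)$, \eqref{eq:Xm} extends to Lipschitz test functions by dominated convergence.
\end{proof}

\begin{remark}
The size of the noise has played no role so far, and Proposition \ref{prop:m} remains true if $W$ is multiplied by any constant. The next section uses the bound $\lambda_k^2\le1/k$, which holds for \eqref{eq:noise}.
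\end{remark}

\section{Absence of atoms and integrability of the density}\label{se:5}

\subsection{The dimension of a cluster}
For a Borel set $E\subset I^2$ of measure $|E|$, the matrix $(\iint_E\delta\sigma_k\,\delta\sigma_l)_{k,l}$ is a non-negative operator on $\ell^2$. Its trace and norm are
\[
\mathsf t(E)=\iint_E|\delta\sigma|^2,\qquad\mathsf n(E)=\sup_{|c|_{\ell^2}=1}\iint_E(c\cdot\delta\sigma)^2 .
\]
We set
\[
\mathsf d(E):=2|E|+\mathsf t(E)-2\mathsf n(E).
\]
Since $\sigma$ is bounded, $|\mathsf d(E)-\mathsf d(E')|\le C|E\triangle E'|$.

To interpret this quantity, suppose that $E$ is the set of pairs lying in a common cluster. Formula \eqref{eq:pair} suggests that $\iint_E|\delta X_t|^2$ behaves like a squared Bessel process of dimension at least $(2|E|+\mathsf t(E))/\mathsf n(E)$. This number exceeds $2$ exactly when $\mathsf d(E)>0$.

\begin{lemm}\label{lem:dim}
Let $E=\bigcup_iI_i\times I_i$, where the $I_i$ are at most countably many disjoint subintervals of $I$, and assume that $|E|>0$. Then $\mathsf d(E)>0$.
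\end{lemm}

\begin{proof}
Let $\phi\in L^2(I)$ be supported in $\bar I_i$ and have mean zero, and write $\hat\phi_k=\langle\phi,e_k\rangle$. The primitive $\Phi(x)=\int_0^x\phi$ belongs to $H^1_0(I_i)$. Wirtinger's inequality gives
\[
\sum_{k\ge1}k^{-2}\hat\phi_k^2=\pi^2\|\Phi\|_2^2\le|I_i|^2\|\phi\|_2^2 .
\]
Therefore, if $|c|_{\ell^2}=1$ and $h=c\cdot\sigma$,
\[
\langle h,\phi\rangle^2\le\sum_{k\ge1}k^{-1}\hat\phi_k^2\le\|\phi\|_2\Bigl(\sum_{k\ge1}k^{-2}\hat\phi_k^2\Bigr)^{1/2}\le|I_i|\,\|\phi\|_2^2 .
\]
By duality, $\int_{I_i}(h-\bar h_i)^2\le|I_i|$, where $\bar h_i$ is the mean of $h$ on $I_i$. Hence
\[
\iint_E(\delta h)^2=\sum_i2|I_i|\int_{I_i}(h-\bar h_i)^2\le2|E| .
\]
This shows that $\mathsf n(E)\le2|E|$, so that $\mathsf d(E)\ge\mathsf t(E)-\mathsf n(E)$. The functions $\delta\sigma_1$ and $\delta\sigma_2$ are linearly independent on $E$. The operator thus has rank at least two, and $\mathsf t(E)>\mathsf n(E)$.
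\end{proof}

\subsection{Absence of atoms at all times}

\begin{prop}\label{prop:atoms}
Almost surely, $\mu_t$ has no atom for any $t>0$.
\end{prop}

\begin{proof}
Let $\kappa:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Set $f(y)=\int_0^y2v\kappa(v)\ud v$. For $|y|\ge1$, $f(y)$ is a constant $f_\infty\in[\frac14,1]$. Moreover,
\begin{equation}\label{eq:f}
|f''-2|\le Cf,\qquad f'(y)^2\le2yf'(y).
\end{equation}
By Fubini's theorem, there is a countable dense set $\mathcal T\subset(0,\infty)$ such that $\mu_s$ is almost surely atomless for each $s\in\mathcal T$.

\textit{First Step.} Fix $s\in\mathcal T$, $r_0>0$ and a Borel set $E\subset I^2$. Let $\varsigma$ be the infimum of the times $t\ge s$ at which the condition
\begin{equation}\label{eq:sep}
|\delta X_t|\ge r_0\quad\text{almost everywhere on }I^2\setminus E
\end{equation}
fails. This condition is closed in $L^2(I)$, so $\varsigma$ is a stopping time. For $0<r\le r_0$, let
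\[
\Lambda_t(r):=\iint f(\delta X_t/r)-f_\infty|I^2\setminus E| .
\]
By \eqref{eq:pair}, this is an It\^o process. Denote its drift by $b_t(r)$ and the density of its bracket by $v_t(r)$.

For $s\le t<\varsigma$, we have $\Lambda_t(r)=\iint_Ef(\delta X_t/r)\ge0$, and the derivatives of $f$ vanish at $\delta X_t/r$ outside $E$. For almost every $t$ and every $y\in\R$, the Cauchy--Schwarz inequality gives
\[
\int_{\{|X_t-y|\le r\}}u_t^2\le\Bigl(\int_{\{|X_t-y|\le r\}}u_t\Bigr)^{1/2}N_t\le\sqrt{2r}\,N_t,\qquad N_t:=\|u_t\|_3^{3/2}.
\]
Together with \eqref{eq:f}, this yields, for almost every $t\in[s,\varsigma)$,
\begin{align}
b_t(r)&\ge r^{-2}\bigl[2|E|+\mathsf t(E)-C_1\Lambda_t(r)-C_1\sqrt r\,N_t\bigr],\label{eq:b}\\
v_t(r)&\le r^{-2}\,\mathsf n(E)\iint_Ef'(\delta X_t/r)^2\le-2r^{-1}\,\mathsf n(E)\,\partial_r\Lambda_t(r).\label{eq:v}
\end{align}
The constant $C_1>0$ depends only on $f$ and $\lambda$.

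\textit{Second Step.} Suppose that $\theta>0$ satisfies
\begin{equation}\label{eq:theta}
4\theta<|E|,\qquad 2C_1\theta<\mathsf d(E).
\end{equation}
Set $\Theta(l)=(\theta-l)_+^3$ and, for $0\le\eps<r_0$,
\[
\cL^\eps_t:=\int_\eps^{r_0}\Theta(\Lambda_t(r))\frac{\ud r}r .
\]
We claim that, almost surely, $\cL^0_t<\infty$ for all $t\in[s,\varsigma)$.

Let $\eps>0$ and $w(r)=-\Theta'(\Lambda_t(r))\in[0,3\theta^2]$. The drift of $\cL^\eps$ is $\int_\eps^{r_0}[-wb_t+\frac12\Theta''(\Lambda_t)v_t]\frac{\ud r}r$. We use \eqref{eq:v} and integrate by parts in $r$. The boundary term at $r=\eps$ is non-positive, so
\[
\frac12\int_\eps^{r_0}\Theta''(\Lambda_t)v_t\frac{\ud r}r\le\mathsf n(E)\int_\eps^{r_0}\frac{w'(r)}{r^2}\ud r\le\frac{3\theta^2\,\mathsf n(E)}{r_0^2}+2\mathsf n(E)\int_\eps^{r_0}\frac{w(r)}{r^3}\ud r .
\]
We have $\Lambda_t(r)\le\theta$ wherever $w(r)\ne0$. By \eqref{eq:b} and \eqref{eq:theta}, the drift of $\cL^\eps$ on $[s,\varsigma)$ is therefore at most
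\begin{align*}
C+\int_\eps^{r_0}\frac{w(r)}{r^3}\bigl[-\mathsf d(E)+C_1\theta+C_1\sqrt r\,N_t\bigr]\ud r
&\le C+C\int_0^\infty\frac{(\sqrt r\,N_t-\theta)_+}{r^3}\ud r\\
&\le C(1+N_t^4),
\end{align*}
where $C$ does not depend on $\eps$.

Since $\mu_s$ has no atom, $\Lambda_s(r)\to f_\infty|E|>\theta$ as $r\searrow0$. Hence $\cL^0_s<\infty$. By Proposition \ref{prop:upper} with $q=6$, the adapted process $A_t=\cL^0_s+C\int_s^t(1+N_{t'}^4)\ud t'$ is finite and continuous. We have proved that
\[
0\le\cL^\eps_{t\wedge\varsigma}\le A_{t\wedge\varsigma}+M^\eps_{t\wedge\varsigma},\qquad t\ge s,
\]
where $M^\eps$ is a continuous martingale with $M^\eps_s=0$. If we also stop when $A$ exceeds a level $K$, then $K+M^\eps$ is a non-negative martingale. The maximal inequality gives
\[
\mathbb P\Bigl(\sup_{s\le t\le T\wedge\varsigma}\cL^\eps_t>R,\ A_T\le K\Bigr)\le\frac KR,\qquad T>s.
\]
The claim follows by letting $\eps\searrow0$, then $R\to\infty$, and finally $K,T\to\infty$.

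\textit{Third Step.} We work on the event of probability one on which the claim holds for all $s\in\mathcal T$, all rational $r_0,\theta$ and all complements $E$ of finite unions of rational rectangles, subject to \eqref{eq:theta}.

Suppose that $\mu_{t_0}$ has an atom for some $t_0>0$. Up to a null set, $E_0=\{\delta X_{t_0}=0\}$ has the form considered in Lemma \ref{lem:dim}. We can thus choose a rational $\theta>0$ such that \eqref{eq:theta} holds for $E_0$.

By monotonicity in $x$ and continuity in $L^2(I)$, the map $(t,x)\mapsto X_t(x)$ is continuous at $(t_0,x)$ whenever $X_{t_0}$ is continuous at $x$. So almost every point of $I^2\setminus E_0$ lies in an open rational rectangle on which $|\delta X_t|$ is bounded away from $0$ for $t$ near $t_0$. Let $E\supset E_0$ be the complement of a finite union of such rectangles. With enough rectangles, $|E\setminus E_0|\le\theta/2$ and \eqref{eq:theta} holds for $E$.

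For some rational $r_0>0$, condition \eqref{eq:sep} then holds for all $t$ near $t_0$. Hence $s<t_0<\varsigma$ for a suitable $s\in\mathcal T$. But $\Lambda_{t_0}(r)\le|E\setminus E_0|\le\theta/2$ for all $r\le r_0$. Thus $\cL^0_{t_0}=\infty$, which contradicts the claim.
\end{proof}

\subsection{Integrability of the inverse slope}

\begin{prop}\label{prop:lower}
Almost surely, $1/u\in L^q(Q_{\tau,T})$ for all $q<\infty$ and $0<\tau<T$.
\end{prop}

\begin{proof}
Fix $q\ge2$ and $s=\tau/2$. The map $t\mapsto\mu_t$ is weakly continuous. By compactness and Proposition \ref{prop:atoms},
\[
\lim_{h\searrow0}\ \sup_{s\le t\le T}\ \sup_{y\in\R}\ \mu_t([y,y+h])=0\quad\text{almost surely}.
\]
Let $\eps>0$. By Egorov's theorem, there is a deterministic modulus of continuity $\varpi$ which, with probability at least $1-\eps$, is valid for all the $F_t$ with $t\in[s,T]$. Let $\varsigma$ be the first time after $s$, capped at $T$, at which either $F_t$ does not admit the modulus $\varpi$, or
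\[
\|X_t\|_2+\int_s^t\int_I\Bigl(u^{q+1}+\frac1u\Bigr)>n .
\]
By Propositions \ref{prop:limit} and \ref{prop:upper}, $\mathbb P(\varsigma=T)\ge1-2\eps$ for $n$ large.

Let $F^*$ be a fixed distribution function with $DF^*\in C_c^\infty(\R)$. Let $\xi$ be a smooth function of time, equal to $0$ on $[0,s]$ and to $1$ on $[\tau,T]$. Set $V=\xi(F-F^*)$. Let $b=-\sigma(F)$ on $(s,\varsigma]$ and $b=0$ at other times, and let $a=\frac12(1+|b|^2)$. By \eqref{eq:F}, $V$ solves the equation of Theorem \ref{thm:Kry} with
\[
f^1=\xi\,(aDF^*-g),\qquad f^0=\xi'\,(F-F^*),\qquad h=\xi\,b\,DF^* .
\]
The coefficients $a$ and $b$ satisfy the assumptions of that theorem. We have $|F-F^*|\le1$ and $\int_\R|F_t-F^*|\le C+\|X_t\|_2$. In addition, \eqref{eq:cv} gives
\[
\int_\R|DF_t|^2=\int_I\frac1{u_t},\qquad\int_\R g_t^r=4^r\int_Iu_t^{r+1}\quad(2\le r\le q).
\]
Hence $V,DV\in\mathbb L^2$ and $f^0,f^1,h\in\mathbb L^2\cap\mathbb L^q$. We conclude that $DV\in\mathbb L^q$. Thus $\int_{Q_{\tau,T}}u^{1-q}=\int_\tau^T\int_\R p_t^q$ is almost surely finite on $\{\varsigma=T\}$. Since $\eps$ and $q$ are arbitrary, the proof is complete.
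\end{proof}

\section{H\"older regularity and main theorem}\label{se:6}

In Subsections \ref{sub:freeze} and \ref{sub:pos}, we fix a path for which the previous results hold, and constants may depend on this path. The functions $u$, $1/u$ and $J=\beta(u)-4z$ belong to every $L^q(Q_{\tau,T})$, $q<\infty$. By Proposition \ref{prop:m} and density,
\begin{equation}\label{eq:Yweak}
\langle Y_t-Y_s,\phi\rangle=-\int_s^t\langle J_r,D\phi\rangle\ud r,\qquad0<s<t,\quad\phi\in H^1(I).
\end{equation}

\subsection{Freezing the noise}\label{sub:freeze}
We compare $Y$, over short times, with the solution obtained by freezing $z$ in time. The latter is controlled by the following estimate, which needs no upper bound on the diffusion coefficient. The argument is Kruzhkov's; see \cite{AC}.

\begin{lemm}\label{lem:lip}
Let $\bar J$ be smooth on $Q_T$, vanish at $x\in\{0,1\}$, and solve $\partial_t\bar J=aD^2\bar J$ with $a\ge1$. Suppose that $|\delta\bar J_0(x,x')|\le K|x-x'|^\gamma$ for some $\gamma\in[0,1)$. Then $\|D\bar J_t\|_\infty\le C_\gamma Kt^{(\gamma-1)/2}$.
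\end{lemm}

\begin{proof}
Let $G$ solve $\partial_tG=\partial_r^2G$ on $\R$ with $G(0,r)=K\sgn(r)|r|^\gamma$. For $t>0$, $\partial_rG(t,\cdot)$ is even and non-increasing in $|r|$, because this property is preserved by Gaussian convolution. Hence $G(t,\cdot)$ is concave on $[0,\infty)$. By scaling, $0\le G(t,r)\le C_\gamma Kt^{(\gamma-1)/2}r$ there.

Suppose that, for some $\eps>0$, the upper semicontinuous function
\[
\Psi(t,x,x')=\bar J_t(x)-\bar J_t(x')-G(t,|x-x'|)-\eps t
\]
has a positive maximum. At a maximum point, $t>0$, $x\ne x'$, and at least one of $x,x'$ lies in $I$. If $x\in I$, then $D^2\bar J_t(x)\le\partial_r^2G\le0$, so $\partial_t\bar J_t(x)\le\partial_r^2G$. Likewise, $-\partial_t\bar J_t(x')\le\partial_r^2G$ if $x'\in I$. At an endpoint, $\partial_t\bar J=0$. Thus $0\le\partial_t\Psi\le\partial_r^2G-\partial_tG-\eps<0$, a contradiction. So $\Psi\le0$, and we let $\eps\searrow0$.
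\end{proof}

\begin{prop}\label{prop:improve}
Let $0\le\gamma<\alpha<\min(\lambda-\frac12,1)$. If $\gamma>0$, assume that $J_t$ vanishes at $0$ and $1$ and is bounded in $\cC^\gamma(\bar I)$, locally uniformly in $t>0$. Then $u_t$ is bounded in $\cC^{\gamma_1}(\bar I)$, locally uniformly in $t>0$, for every
\[
0<\gamma_1<\gamma':=\frac{\alpha+\gamma}{2+\alpha-\gamma}.
\]
\end{prop}

\begin{proof}
Fix $\eps\in(0,\gamma'/2)$ and $q\ge1+4/\eps$. Let $t\in[\tau,T]$, and let $\rho\in(0,1)$ satisfy $4\rho^2\le\tau$. The constants below do not depend on $t$ or $\rho$.

\textit{First Step.} There are $s\in[t-2\rho^2,t-\rho^2]$, with $Y_s\in H^1(I)$, and $\bar J_s\in C_c^\infty(I)$ such that
\[
\|\bar J_s-J_s\|_1\le C\rho^2,\qquad|\delta\bar J_s(x,x')|\le C\rho^{-\eps}|x-x'|^\gamma .
\]
For $\gamma>0$, this follows from the approximation procedure of Subsection \ref{sub:not}. For $\gamma=0$, choose $s$ with $\|J_s\|_q^q\le C\rho^{-2}$. Truncating $J_s$ at the levels $\pm\rho^{-\eps}$ changes it by at most $\rho^{\eps(q-1)}\|J_s\|_q^q\le C\rho^2$ in $L^1(I)$. We then cut off near the endpoints and mollify.

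Choose also $\bar z\in C_c^\infty(I)$ with $\|\bar z\|_{\cC^\alpha}\le C$ and $\|\bar z-z_s\|_\infty\le\rho^2$. By Lemma \ref{lem:z}, $\|z_r-\bar z\|_\infty\le C\rho^\alpha$ for $r\in[s,t]$.

Let $(\bar Y,\bar u,\bar J)$ be the smooth solution of \eqref{eq:Y} on $[s,t]$ given by Lemma \ref{lem:smooth} for these data, with $\bar Y_s(0)=Y_s(0)$. Since $\beta^{-1}$ is Lipschitz, $\|DY_s-D\bar Y_s\|_1\le C\rho^2$. Hence $\|Y_s-\bar Y_s\|_\infty\le C\rho^2$. Since $|\bar J|\le C\rho^{-\eps}$, we have $1/\bar u\le C\rho^{-\eps}$. Finally, $D\bar Y=\beta^{-1}(\bar J+4\bar z)-\bar z$, so Lemma \ref{lem:lip} gives
\begin{equation}\label{eq:barY}
|D\bar Y_t(x)-D\bar Y_t(x')|\le C\bigl(\rho^{\gamma-1-\eps}|x-x'|+|x-x'|^\alpha\bigr).
\end{equation}

\textit{Second Step.} Let $V=Y-\bar Y$ and $c=1/(2u\bar u)$. Then $J-\bar J=4DV+c\,(DV+z-\bar z)$, and therefore
\[
(J-\bar J)DV\ge-\frac c4(z-\bar z)^2 .
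\]
Both $DV$ and $J-\bar J$ belong to $L^q([s,t]\times I)$. We may thus test the equation for $V$ against $|V|^{q-2}V$, as is seen by smoothing with the Neumann semigroup. By H\"older's inequality,
\[
\frac{\ud}{\ud r}\|V_r\|_q^q=-q(q-1)\int_I|V_r|^{q-2}(J_r-\bar J_r)DV_r\le C\rho^{2\alpha-\eps}\|V_r\|_q^{q-2}\|1/u_r\|_{q/2}.
\]
Moreover, $\int_s^t\|1/u_r\|_q\,\ud r\le C\rho^{2-2/q}\le C\rho^{2-\eps}$. Integrating in time, we get
\begin{equation}\label{eq:V}
\|V_t\|_q\le C\rho^{1+\alpha-\eps}.
\end{equation}

\textit{Third Step.} By \eqref{eq:barY} and \eqref{eq:V},
\[
\|Y_t(\cdot+h)-2Y_t+Y_t(\cdot-h)\|_{L^q(h,1-h)}\le C\bigl(\rho^{1+\alpha-\eps}+\rho^{\gamma-1-\eps}h^2+h^{1+\alpha}\bigr).
\]
For small $h$, take $\rho=h^{2/(2+\alpha-\gamma)}\ge h$. Since $\gamma'<\alpha$, the right-hand side is at most $Ch^{1+\gamma'-\eps}$. Thus $Y_t$ is bounded in the Besov space $B^{1+\gamma'-\eps}_{q,\infty}(I)$, which embeds into $\cC^{1+\gamma'-\eps-1/q}(\bar I)$; see \cite[Chapter 3]{Tri}. As $1/q<\eps$ and $\eps$ is arbitrarily small, the proof is complete.
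\end{proof}

\subsection{Positivity and regularity of the slope}\label{sub:pos}

\begin{prop}\label{prop:reg}
The function $u$ is positive on $(0,\infty)\times\bar I$, equals $u_*$ at $x\in\{0,1\}$, and belongs to $\cC^{\gamma/2,\gamma}(Q_{\tau,T})$ for all $0<\gamma<\min(\lambda-\frac12,1)$. If $j\in\mathbb N$, $\gamma\in(0,1)$ and $j+\gamma<\lambda-\frac12$, then $D^ju\in\cC^{\gamma/2,\gamma}_{\rm loc}((0,\infty)\times I)$.
\end{prop}

\begin{proof}
\textit{First Step.} Proposition \ref{prop:improve}, applied with exponent $0$, shows that $u_t$ and $DY_t$ are bounded in $\cC^\gamma(\bar I)$ for some $\gamma>0$, locally uniformly in $t>0$. Given $x\in\bar I$ and a small $h>0$, take a probability density $\phi\in C^\infty_c(I)$ supported within distance $h$ of $x$, with $|D^2\phi|\le Ch^{-3}$. By \eqref{eq:Yweak}, for $\tau\le s<t\le T$,
\begin{equation}\label{eq:time}
|DY_t(x)-DY_s(x)|\le Ch^\gamma+\Bigl|\int_s^t\langle J_r,D^2\phi\rangle\ud r\Bigr| .
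\end{equation}
The last term is at most $Ch^{-3}|t-s|^{1/2}$. Taking $h$ to be a small power of $|t-s|$, we see that $u$ is jointly H\"older continuous on $Q_{\tau,T}$.

If $u$ vanished at a point of $Q_{\tau,T}$, then $u^{-q}$ would not be integrable for large $q$. This is excluded by Proposition \ref{prop:lower}. So $u$ is positive and $J$ is continuous. Taking $\phi(x)=(1-nx)_+$ in \eqref{eq:Yweak} and letting $n\to\infty$, we find $\int_s^tJ_r(0)\ud r=0$ for all $0<s<t$. Hence $J_r(0)=0$, and likewise $J_r(1)=0$. Since $z$ vanishes at the endpoints, $u=u_*$ there.

\textit{Second Step.} Fix $\alpha<\min(\lambda-\frac12,1)$. As $u$ is positive and continuous, a $\cC^\gamma$ bound on $u_t$ with $\gamma<\alpha$ now gives one on $J_t$. So Proposition \ref{prop:improve} can be iterated. Its gain is
\[
\gamma'-\gamma=\frac{(\alpha-\gamma)(1-\gamma)}{2+\alpha-\gamma},
\]
so every $\gamma<\alpha$ is reached after finitely many steps. Since $D^2\phi$ has mean zero, the last term of \eqref{eq:time} is then at most $Ch^{\gamma-2}|t-s|$. The choice $h=|t-s|^{1/2}$ gives $u\in\cC^{\gamma/2,\gamma}(Q_{\tau,T})$.

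\textit{Third Step.} We prove the last assertion by induction on $j$. Assume that $u,\dots,D^ju\in\cC^{\gamma/2,\gamma}_{\rm loc}$ and that $j+1+\gamma<\lambda-\frac12$. Let $\nabla_h$ be the difference quotient in $x$, and let $a_h=4+1/(2u\,u(\cdot+h))$. Then $w=D^j\nabla_hY$ is locally a weak solution of
\[
\partial_tw=D(a_hDw+f_h),\qquad f_h=(a_h-4)D^j\nabla_hz+\sum_{i=1}^j\binom jiD^ia_h\,D^{j-i}\nabla_hu .
\]
Locally, and uniformly in $h$, the function $w$ is bounded and the functions $a_h$ and $f_h$ are bounded in $\cC^{\gamma/2,\gamma}$. The interior Schauder estimate for equations in divergence form \cite[Chapter IV]{Lie} bounds $Dw$ in $\cC^{\gamma/2,\gamma}_{\rm loc}$, uniformly in $h$. Hence $D^{j+1}u=D^{j+2}Y+D^{j+1}z$ belongs to this space.
\end{proof}

\subsection{Main statement}

\begin{thm}\label{thm:main}
Let $\lambda>\frac12$, and let $X_0$ be any $\mathfrak F_0$-measurable random element of $\cU$. Then \eqref{eq:free} has a unique solution $X$ starting from $X_0$, in the sense of Definition \ref{def:free}. It has the following properties.
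\begin{enumerate}
\item[1.] Under the assumptions of Theorem \ref{thm:DLP}, the solution of \eqref{eq:refl} is $(X,0)$.
\item[2.] Almost surely, $u=DX$ is positive on $(0,\infty)\times[0,1]$, satisfies $u_t(0)=u_t(1)=1/\sqrt8$ for all $t>0$, and belongs to $\cC^{\alpha/2,\alpha}(Q_{\tau,T})$ for all $0<\tau<T$ and $0<\alpha<\min(\lambda-\frac12,1)$.
\item[3.] Almost surely, for all $0<\tau<T$, all compact intervals $K\subset I$ of positive length and all $\alpha>0$,
\[
\sup_{\tau\le t\le T}\|u_t\|_{\cC^\alpha(K)}<\infty\quad\Longleftrightarrow\quad\alpha<\lambda-\tfrac12 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
\textit{First Step.} The process of Section \ref{se:3} is a solution by Propositions \ref{prop:upper}, \ref{prop:m} and \ref{prop:lower}. Let $X'$ be another one. Locally in $t>0$, the difference $X-X'$ is square integrable with values in $H^1(I)$, and its time derivative is square integrable with values in $H^1(I)'$. Hence
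\[
\frac{\ud}{\ud t}\|X_t-X'_t\|_2^2=-2\langle\beta(u_t)-\beta(u'_t),u_t-u'_t\rangle\le0 .
\]
By continuity at $t=0$, we get $X=X'$.

\textit{Second Step.} We check that $(X,0)$ satisfies Definition \ref{Defi:dummy}\ignorespaces
\ref{def:refl}. By Lemma \ref{lem:z}, the variable $\Xi$ of Proposition \ref{prop:limit} is square integrable. So (i) follows from item 1 of that proposition, and the second limit in (iv) follows from item 3 and dominated convergence. Condition (iii) is Proposition \ref{prop:m}. The other conditions are trivial for $\eta=0$. The uniqueness part of Theorem \ref{thm:DLP} now gives item 1.

\textit{Third Step.} Item 2 and the implication $\Leftarrow$ in item 3 follow from Proposition \ref{prop:reg}. For the converse, it suffices to treat $\alpha=\lambda-\frac12$ and a fixed box $[\tau,T]\times K$ with rational vertices.

Let $x_0$ be the midpoint of $K$. Take a non-zero $\chi\in C_c^\infty(\R)$ orthogonal to all polynomials of degree at most $\alpha+1$, and set $\chi_h=h^{-1}\chi((\cdot-x_0)/h)$. Suppose that the $u_t$ are bounded in $\cC^\alpha(K)$. By item 2, so are the $\beta(u_t)$. For small $h$, Taylor's formula gives
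\[
|\langle X_t,\chi_h\rangle|\le Ch^{1+\alpha},\qquad|\langle\beta(u_t),D\chi_h\rangle|\le Ch^{\alpha-1},\qquad t\in[\tau,T].
\]
By \eqref{eq:weak}, there is then an integer $M$ such that, for all small $h$,
\begin{equation}\label{eq:incr}
|\langle W_{\tau+(i+1)h^2}-W_{\tau+ih^2},\chi_h\rangle|\le Mh^{1+\alpha},\qquad0\le i\le(T-\tau)h^{-2}-1 .
\end{equation}

These increments are independent centred Gaussian variables, with variance $h^2\sum_k\lambda_k^2\langle\chi_h,e_k\rangle^2$. For small $h$ we have
\[
\sum_{k\ge1}\langle\chi_h,e_k\rangle^2=c_0h^{-1},\qquad\sum_{k\ge1}k^2\langle\chi_h,e_k\rangle^2=c_1h^{-3},
\]
with $c_0,c_1>0$. So at least half of the first sum comes from indices $k\le C/h$, and the variance is at least $ch^{2+2\alpha}$. For fixed $M$, the probability of \eqref{eq:incr} therefore tends to $0$ with $h$. This completes the proof.
\end{proof}

\begin{cor}\label{cor:density}
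Almost surely, for every $t>0$, the measure $\mu_t$ has a density $p_t$ with support $[X_t(0),X_t(1)]$. On this interval, $p_t$ is bounded from above and away from $0$, and is bounded in $\cC^\alpha$ for every $\alpha<\min(\lambda-\frac12,1)$, locally uniformly in $t>0$. In the interior, $p_t$ is locally $\cC^\alpha$ for every $\alpha<\lambda-\frac12$. Finally,
\[
p_t(X_t(0))=p_t(X_t(1))=2\sqrt2 .
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, $X_t$ is a $C^1$ diffeomorphism of $[0,1]$ onto $[X_t(0),X_t(1)]$. Its inverse is $F_t$, and $p_t=DF_t=1/(u_t\circ F_t)$. All the assertions follow from this identity and items 2 and 3.
\end{proof}

\section{Non-existence for rougher noises}\label{se:7}

We now assume that $0\le\lambda\le\frac12$. The case $\lambda=0$ is cylindrical white noise. Let $\mathcal D$ be the space of smooth functions $\phi$ with $D\phi\in C_c^\infty(I)$. Their cosine coefficients decay faster than any power, while $\sup_{t\le T}|B^k_t|=O(k)$ almost surely. So, on a single event of probability one, \eqref{eq:noise} and \eqref{eq:Z} define $\langle W_t,\phi\rangle$ and $\langle Z_t,\phi\rangle$ for all $\phi\in\mathcal D$, and $z$ is a distribution on $(0,\infty)\times I$.

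When tested against $\phi\in\mathcal D\cap\cU$, both the reflection and the integrated entropic drift are non-decreasing in time. The next result therefore rules out solutions of \eqref{eq:refl} and of the equation of \cite{DH}, whatever minimality condition is imposed on $\eta$.

\begin{thm}\label{thm:non}
Let $0\le\lambda\le\frac12$. Almost surely, there is no interval $[s,T]$ with $0\le s<T$ and no continuous path $X:[s,T]\to\cU$ such that, for every $\phi\in\mathcal D\cap\cU$, the function
\[
t\mapsto\langle X_t,\phi\rangle-4\int_s^t\langle X_r,D^2\phi\rangle\ud r-\langle W_t,\phi\rangle
\]
is non-decreasing on $[s,T]$.
\end{thm}

\begin{proof}
\textit{First Step.} Fix a realization of the noise for which such a path exists, and set $Y=X-Z$. The distribution $u=DX$ is non-negative, hence is a Radon measure on $O=(s,T)\times I$. Define a distribution $\nu$ on $O$ by
\[
\nu(\psi)=-\int_s^T\langle Y_t,(\partial_t+4D^2)\Psi_t\rangle\ud t,\qquad\Psi_t(x)=\int_0^x\psi_t(x')\ud x'.
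\]
By assumption, $\nu$ is non-negative on tensor products of non-negative test functions. Mollifying by a product kernel shows that $\nu$ is a non-negative Radon measure. Replacing $\psi$ by $D^2\psi$ in its definition gives
\[
(\partial_t-4D^2)(z-u)=D^2\nu\quad\text{in }O .
\]

Let $Q\subset O$ be a compact box with rational vertices and positive area. Let $\nu'$ be the restriction of $\nu$ to a compact neighbourhood of $Q$ in $O$. The distribution $z-u-\cR_0\nu'$ solves the heat equation near $Q$, so it is smooth there. Let $(\chi_n)$ be a fixed sequence of standard mollifiers in time and space. For large $n$,
\[
z\star\chi_n=u\star\chi_n+\cR_0(\nu'\star\chi_n)+h_n\quad\text{on }Q,
\]
where the $h_n$ are uniformly bounded. The first term is bounded in $L^1(Q)$, and the second one is bounded in weak $L^1$. Hence there is an integer $M$ such that
\begin{equation}\label{eq:half}
\liminf_{n\to\infty}\bigl|\{|z\star\chi_n|\le M\}\cap Q\bigr|\ge\tfrac12|Q| .
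\end{equation}

\textit{Second Step.} It remains to show that, for fixed $Q$ and $M$, \eqref{eq:half} has probability zero. For $(t,x)\in Q$, the variable $z\star\chi_n(t,x)$ is a sum of independent centred Gaussian variables, one for each Fourier mode. By Fatou's lemma,
\[
\liminf_{n\to\infty}\operatorname{Var}\bigl(z\star\chi_n(t,x)\bigr)\ge\frac14\sum_{k\ge1}k^{-2\lambda}\sin^2(k\pi x)\bigl(1-e^{-8\pi^2k^2t}\bigr).
\]
The series diverges, because $\sum_kk^{-1}\sin^2(k\pi x)=\infty$ for $x\in I$. So $\mathbb P(|z\star\chi_n(t,x)|\le M)\to0$ for every $(t,x)\in Q$, and
\[
\E\bigl|\{|z\star\chi_n|\le M\}\cap Q\bigr|\longrightarrow0 .
\]
By Fatou's lemma again, the left-hand side of \eqref{eq:half} is almost surely zero.
\end{proof}

\end{document}
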